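# A short proof of the region formula for mixed multiplier ideals on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberich-Carramiñana, Àlvarez Montaner and Dachs-Cadefau proved that the region of a mixed multiplier ideal on a rational surface singularity is cut out by one explicit inequality for each rupture or dicritical divisor. Their proof uses a theory of minimal jumping divisors. We replace that theory by the computation of one self-intersection number. The same computation applies to every normal surface singularity, in any characteristic.

## 1. The theorem

Let $R$ be the local ring at a closed point of a normal surface over an algebraically closed field. Let $\mathfrak a_1,\dots,\mathfrak a_r$ be nonzero ideals of $R$. We exclude the trivial case in which all of them equal $R$.

Fix any common log resolution $\pi:Y\to\operatorname{Spec}R$, and write $\mathfrak a_i\mathcal O_Y=\mathcal O_Y(-F_i)$. Let $E_1,\dots,E_t$ be the exceptional curves together with the non-exceptional components of the $F_i$. Put
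$$\Delta=\sum_jE_j,\qquad F_i=\sum_je_{i,j}E_j,\qquad \ell_j(z)=e_{1,j}z_1+\dots+e_{r,j}z_r .$$
Since some $\mathfrak a_i$ is a proper ideal, every $E_j$ occurs in some $F_i$. Write $v_j$ for the order of vanishing along $E_j$, and $v_j(I)=\min_{f\in I}v_j(f)$ for an ideal $I$.

The intersection form on the exceptional curves is negative definite [Mu; Li, §14]. The relative canonical divisor $K=\sum k_jE_j$ is the exceptional $\mathbb Q$-divisor such that
$$(K+E)\cdot E=2g(E)-2$$
for every exceptional curve $E$. The ring $R$ has a *rational singularity* if $H^1(Y,\mathcal O_Y)=0$. In that case every exceptional curve has genus $0$.

For $z\in\mathbb R^r_{\ge0}$, the *mixed multiplier ideal* is
$$\mathcal J(z)=H^0\Big(Y,\mathcal O_Y\big(\lceil K-\textstyle\sum z_iF_i\rceil\big)\Big).$$
An integer $n$ satisfies $n\ge\lfloor x\rfloor$ exactly when $x<n+1$. So the definition reads
$$\mathcal J(z)=\{f\in R:\ \ell_j(z)<k_j+1+v_j(f)\ \text{ for all }j\}.\tag{1}$$
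The *region* of $\lambda\in\mathbb R^r_{\ge0}$ is
$$\mathcal R(\lambda)=\{z\in\mathbb R^r_{\ge0}:\ \mathcal J(z)\supseteq\mathcal J(\lambda)\}.$$

An effective integral divisor $D$ on $Y$ is *antinef* if $D\cdot E\le0$ for every exceptional curve $E$. For example, the divisor $\operatorname{div}f$ on $Y$ of a nonzero $f\in R$ is antinef, since $\operatorname{div}f\cdot E=0$. The *antinef closure* of a divisor $L$ is the least antinef divisor $D\ge L$. Deleting a non-exceptional component from an antinef divisor leaves it antinef. Hence $D$ is supported on $\Delta$ whenever $L$ is.

An exceptional curve $E$ is

- *rupture* if $(\Delta-E)\cdot E\ge3$;
- *dicritical* if $F_i\cdot E<0$ for some $i$.

The non-exceptional $E_j$ also count as dicritical.

**Theorem 1** ([AAD, Theorem 3.3]). *Suppose that $R$ has a rational singularity. Let $\lambda\in\mathbb R^r_{\ge0}$, and let $D=\sum d_jE_j$ be the antinef closure of $\lfloor\sum\lambda_iF_i-K\rfloor$. Then $\mathcal R(\lambda)$ is the set of $z\in\mathbb R^r_{\ge0}$ such that*
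$$\ell_j(z)<k_j+1+d_j\tag{$*_j$}$$
*for every rupture or dicritical $E_j$.*

In particular, $\mathcal R(\lambda)$ is a rational convex polytope in the sense of [AAD].

**On the conventions.** For ideals of finite colength, these are word for word the definitions of [AAD]. For other ideals, [AAD] groups the non-exceptional components with the dicritical ones as Rees valuations, but words the definition of rupture using exceptional neighbours only. Non-exceptional neighbours must be counted too, as they are in [ST] and [Tu].

The ideal $(y^2-x^3)$ shows why. Here $\mathcal R(0)=[0,5/6)$. On the minimal log resolution, the bound $5/6$ comes only from a non-dicritical curve that meets two exceptional curves and the strict transform.

## 2. Earlier proofs, and what is new

That the inequalities $(*_j)$ for *all* $j$ describe the region is a direct consequence of Lipman's theory [Li]. The substance of Theorem 1 is that the rupture and dicritical inequalities imply the others. I know of the following arguments for this and for related statements.

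- **The general case.** In [AAD] the reduction is deduced from Theorem 4.14, on the ends of minimal jumping divisors. One constructs these divisors and proves their minimality (4.7–4.9). One then proves an intersection formula with fractional parts (4.11), obtains an inequality from an exact sequence of sheaves (4.13), and excludes four configurations.
- **One ideal on a rational singularity.** Tucker [Tu, Theorem 5.1], extending Smith and Thompson [ST], describes the ends of critically contributing divisors. He uses local vanishing and glues sections over trees of rational curves.
- **Several ideals of finite colength on a smooth surface.** Naie [Na, Proposition 2.2] removes the irrelevant curves by a double induction, with an exact sequence at each step.
- **One ideal of finite colength on a smooth surface.** The shortest earlier argument I know is that of Hyry and Järvilehto [HJ, Lemma 3.1], which is numerical. They consider a vertex of the dual graph minimizing $(k_j+1+d_j)/e_{1,j}$, and express this ratio through the data of the neighbouring vertices. They then examine valences one and two and the case of equality. The minimum propagates along the graph to a rupture or dicritical vertex.
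- **Divisors on smooth varieties.** For plane curves there are approaches through Newton polygons [CL; GGGR, Corollary 4.17]. In any dimension, Smith and Tucker show that multiplier ideals can be computed on a log canonical model [BV, Theorem 4.5 and Appendix].

**What is new** is the proof of the reduction, Lemma 2 below. After a small increase of $z$, all the failed inequalities are recorded in one exceptional divisor $N$. Adjunction gives $N^2\ge0$, so $N=0$.

This argument uses no jumping divisors, fractional parts, cohomology, induction or auxiliary model. Compared with [HJ], it needs no ratios, minimizing vertex, equality case or propagation. It never uses that the dual graph is a tree, or even that it is connected. It treats several ideals, real exponents and non-exceptional components at once, and it also covers non-rational singularities (Corollary 4).

The ingredients are classical. The adjunction computation is the one behind [HJ] and the earlier relations of Loeser and Veys quoted there. The role of $K+\Delta$ is visible in [ST] and [BV]. Splitting a divisor into positive and negative parts is the usual proof of the negativity lemma (cf. [KM, Lemma 3.41]). A similar passage from the nodes of a graph to all its vertices occurs, for a different problem, in [Sm].

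## 3. The proof

The first lemma does not assume that $R$ is rational. Call $E_j$ *special* if it is rupture, dicritical, or exceptional of positive genus. The last case does not occur on a rational singularity.

**Lemma 2.** *Let $D=\sum d_jE_j$ be antinef and let $z\in\mathbb R^r_{\ge0}$. If $(*_j)$ holds for every special $E_j$, then it holds for every $E_j$.*

*Proof.* For $\varepsilon>0$, consider the real divisor
$$B=K+\Delta+D-\sum_i(z_i+\varepsilon)F_i .$$
Its coefficient along $E_j$ is $k_j+1+d_j-\ell_j(z)-\varepsilon\sum_ie_{i,j}$. Choose $\varepsilon$ so small that this is positive for every special $E_j$.

Write $B=P-N$, where $P,N\ge0$ have no common component. A component $E$ of $N$ is not special. So it is exceptional, and
$$B\cdot E=\underbrace{(K+E)\cdot E}_{=\,-2}+\underbrace{(\Delta-E)\cdot E}_{\le\,2}+\underbrace{D\cdot E}_{\le\,0}-\sum_i(z_i+\varepsilon)\underbrace{F_i\cdot E}_{\ge\,0}\ \le\ 0 .$$
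Hence
$$N^2=P\cdot N-B\cdot N\ge0,$$
and negative definiteness gives $N=0$. Thus, for every $j$,
$$k_j+1+d_j-\ell_j(z)\ \ge\ \varepsilon\sum_ie_{i,j}\ >\ 0.\qquad\square$$

We also need the standard fact that translates antinef divisors into ideals, which [AAD] uses as well.

**Lemma 3** (Lipman). *Suppose that $R$ has a rational singularity. If $D=\sum d_jE_j$ is antinef and $I=H^0(Y,\mathcal O_Y(-D))$, then $v_j(I)=d_j$ for all $j$.*

Indeed, by [Li, Theorem 12.1], a line bundle on $Y$ with nonnegative degree on every exceptional curve is generated by its global sections. The appendix gives a short direct proof of Lemma 3.

*Proof of Theorem 1.* For nonzero $f\in R$, the divisor $\operatorname{div}f$ is antinef. So it is at least $\lfloor\sum\lambda_iF_i-K\rfloor$ if and only if it is at least $D$. Therefore $\mathcal J(\lambda)=H^0(Y,\mathcal O_Y(-D))$, and Lemma 3 gives $v_j(\mathcal J(\lambda))=d_j$.

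By (1), $\mathcal J(\lambda)\subseteq\mathcal J(z)$ if and only if $(*_j)$ holds for all $j$. By Lemma 2, this happens if and only if $(*_j)$ holds for all rupture or dicritical $E_j$. $\square$

## 4. Two complements

Rationality served only to exclude curves of positive genus and to compute $v_j(\mathcal J(\lambda))$. Without it we have the following.

**Corollary 4.** *Let $R$ be any normal surface singularity as in §1. A nonzero ideal $\mathfrak b\subseteq R$ is contained in $\mathcal J(z)$ if and only if*
$$\ell_j(z)<k_j+1+v_j(\mathfrak b)\quad\text{for every special }E_j .$$
*For $\mathfrak b=\mathcal J(\lambda)$, these inequalities define $\mathcal R(\lambda)$.*

*Proof.* Necessity follows from (1). Conversely, let $0\ne f\in\mathfrak b$. The divisor $\sum v_j(f)E_j$ is antinef, because it is obtained from $\operatorname{div}f$ by deleting non-exceptional components. It satisfies the hypothesis of Lemma 2, since $v_j(f)\ge v_j(\mathfrak b)$. So $f\in\mathcal J(z)$ by (1). $\square$

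The algorithm of [AAD] relies on jumping divisors at one other point, its Proposition 3.10. That use can be removed as well. Let
$$\mathcal C(\lambda)=\{z\in\mathbb R^r_{\ge0}:\ \mathcal J(z)=\mathcal J(\lambda)\}$$
be the *constancy region* of $\lambda$.

**Proposition 5** (cf. [AAD, Propositions 3.10 and 4.10(i)]). *In the setting of Theorem 1, let $z\in\overline{\mathcal C(\lambda)}$. Let $G$ be the sum of those $E_j$ for which $\ell_j(z)=k_j+1+d_j$. Then*
$$\mathcal J(z)=H^0(Y,\mathcal O_Y(-D-G)).$$

*Proof.* Choose $z'\in\mathcal C(\lambda)$ so close to $z$ that $\lfloor\ell_j(z')-k_j\rfloor\le\lfloor\ell_j(z)-k_j\rfloor$ for all $j$. Then
$$\mathcal J(z)\subseteq\mathcal J(z')=H^0(Y,\mathcal O_Y(-D)).$$
So $\mathcal J(z)$ is defined by the conditions
$$v_j(f)\ge\max\{d_j,\lfloor\ell_j(z)-k_j\rfloor\}.$$
Since $z\in\overline{\mathcal R(\lambda)}$, we have $\ell_j(z)-k_j\le d_j+1$ for all $j$. The maximum is therefore $d_j+1$ when $E_j\le G$, and $d_j$ otherwise. $\square$

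The divisor $G$ is constant on the relative interior of each face of $\overline{\mathcal R(\lambda)}$. Hence all points of $\overline{\mathcal C(\lambda)}$ in the relative interior of one face have the same mixed multiplier ideal. For facets, this gives [AAD, Proposition 3.10].

## Appendix: a direct proof of Lemma 3

This argument is standard, and is included to make the paper self-contained.

If $E_j$ is not exceptional, it corresponds to a height-one prime $\mathfrak p$ of $R$, over which $\pi$ is an isomorphism. Then $I_{\mathfrak p}=\mathfrak p^{d_j}R_{\mathfrak p}$, so $v_j(I)=d_j$. Thus
$$Z=\sum_j\big(v_j(I)-d_j\big)E_j$$
is effective and exceptional. Suppose that $Z\ne0$.

A general linear combination $f$ of generators of $I$ has $\operatorname{div}f=D+Z+C$, where $C\ge0$ has no exceptional component. The scheme $C$ is finite over $\operatorname{Spec}R$, hence affine. Rationality and the sequence
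$$0\to\mathcal O_Y\to\mathcal O_Y(C)\to\mathcal O_C(C)\to0$$
give $H^1(\mathcal O_Y(-D-Z))\cong H^1(\mathcal O_Y(C))=0$. So the restriction map $I\to H^0(\mathcal O_Z(-D))$ is surjective. It is also zero, by the definition of $Z$. Hence $\chi(\mathcal O_Z(-D))\le0$.

On the other hand, the fibres of $\pi$ have dimension at most one, so $H^1(\mathcal O_Z)$ is a quotient of $H^1(\mathcal O_Y)=0$. Riemann–Roch on $Z$ now gives
$$\chi(\mathcal O_Z(-D))=h^0(\mathcal O_Z)-D\cdot Z\ge1,$$
a contradiction. $\square$
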